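\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[title]{appendix}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assum}{Assumption}
\newtheorem{prob}{Problem}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\M}{\bs{M}}
\newcommand{\U}{\bs{U}}
\newcommand{\Y}{\bs{Y}}
\newcommand{\bb}{\bs{b}}
\newcommand{\bm}{\bs{m}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bw}{\bs{w}}
\newcommand{\bt}{\bs{t}}
\newcommand{\by}{\bs{y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Cheap Talk in Arbitrary Dimension:\\ All Linear Equilibria and the Rate-Distortion Region}
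\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In quadratic cheap talk, a biased encoder describes a random vector to a decoder who wants to estimate it. Kaz{\i}kl{\i}, Gezici and Y\"uksel studied when this game has an informative linear Nash equilibrium for two independent and identically distributed (i.i.d.) components. We determine all linear equilibria, in every dimension, of every rank and for every bias vector, when the components are independent and have densities on intervals. For a non-Gaussian i.i.d.\ source, the encoder can reveal only sums over disjoint groups of components whose biases cancel. Signed sums are allowed exactly when the source satisfies a weak form of symmetry. The classification corrects two statements in the earlier work, and it shows that the existence of an informative linear equilibrium is NP-complete to decide. We then solve the rate-distortion problem that those authors left open for general sources. For every i.i.d.\ source with finite variance and a common bias of any size, exact Nash equilibria attain Shannon's distortion-rate function. The encoders are deterministic if the source has no atoms, and otherwise they break ties at random.
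\end{abstract}

\section{Introduction}

When an encoder and a decoder have the same objective, only the channel limits what can be communicated. When their objectives differ and neither can commit to a policy, a message is useful only if the encoder has no reason to misuse it. \citet{CS82} showed that this requirement is severe for a scalar source: a biased encoder must quantize, however rich the message set is. A vector source leaves more room, since the players agree about every direction orthogonal to the bias. However, a report about such a direction usually carries information about the direction of the bias as well. The decoder reacts to that information, and the encoder exploits the reaction.

\citet*{KGY23} analyzed this effect under quadratic costs. Their main theorem concerns linear encoders for two i.i.d.\ components, and they obtained rate-distortion bounds for Gaussian sources. In this paper we describe all linear equilibria in any dimension and find the rate-distortion region for general i.i.d.\ sources. The two answers are very different. Linear equilibria of a non-Gaussian source exist only under arithmetic conditions on the bias. With nonlinear policies, a common bias costs the decoder nothing per component in large dimensions.

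\subsection{Preliminaries}

The source is a random vector $\M=[M_1,\dots,M_n]^T$ with finite second moments and a positive definite covariance matrix $\Sigma$. Translating the source and the actions together does not change the game, so we take $\E[\M]=\bs0$ except in examples. The encoder sends $Z=\gamma^e(\M)$, and the decoder takes the action $\U=\gamma^d(Z)\in\R^n$. For a known bias vector $\bb\in\R^n$, they minimize, respectively,
\[
J^e=\E\norm{\M-\U-\bb}^2,\qquad J^d=\E\norm{\M-\U}^2 .
\]
Policies are Borel maps, and they are deterministic unless stated otherwise. A pair of policies is a \emph{Nash equilibrium} if neither player can lower its cost by changing its own policy. The equilibrium is \emph{informative} if $Z$ and $\M$ are not independent. The decoder is best responding if and only if $\U=\E[\M\mid Z]$ almost surely. Hence, at every equilibrium,
\begin{equation}\label{eq:gap}
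J^e=J^d+\norm{\bb}^2 .
\end{equation}

\begin{defn}
A Nash equilibrium is \emph{linear} if $\gamma^e(\bm)=A\bm$ for some matrix $A$. The decoder is not required to be linear. The row space $V$ of $A$ is then called an \emph{equilibrium subspace}, and $\dim V$ is the \emph{rank} of the equilibrium.
\end{defn}

Throughout, $P$ is the orthogonal projection onto $V$. Observing $A\M$ is the same as observing $P\M$, and a linear equilibrium is informative exactly when $V\ne\{\bs0\}$. We use the following term in the sense of \citet{TF96}.

\begin{defn}
A subspace $V$ is \emph{self-consistent} if $\E[\M\mid P\M]=P\M$ almost surely.
\end{defn}

\begin{assum}\label{as:density}
The source has a density that is positive almost everywhere on a connected open set $\Omega\subseteq\R^n$ and zero outside $\Omega$.
\end{assum}

For independent components, this holds when each one has a density that is positive almost everywhere on an interval and zero elsewhere. We use Assumption~\ref{as:density} only to exclude linear equilibria, and Remark~\ref{rem:assumption} shows that it is needed there. It is not used in Section~\ref{sec:RD}.

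\subsection{Literature Review}

\citet*{SYG17} observed that vector sources can admit linear equilibria. The closest work to ours is \citet{KGY23}. For two i.i.d.\ components, the first theorem of their Section~3 states that an informative linear equilibrium exists always if $b_1b_2=0$ or $b_1=-b_2$, exactly for symmetric sources if $b_1=b_2\neq0$, and exactly for Gaussian sources otherwise. In higher dimensions they give sufficient conditions only. Their proof uses a regression theorem from \citet*{KLR73}. A related theorem of \citet*{KLR65} says that, for $n\ge3$, the sample mean has constant regression on the residuals only for Gaussian samples. This is the case $V=\bs1^\perp$ of our classification, where $\bs1=[1,\dots,1]^T$. Our proof follows that tradition in using characteristic functions, but it does not rely on these theorems. \citet{LR26} characterize equilibria of every rank in a different model, where the players weight errors differently, there is no additive bias, and the decoder is restricted to linear maps. \citet{LevyRazin07} show that dependence between components can obstruct communication when the conflict is large.

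On the information theoretic side, \citet[Section~4]{KGY23} pose a rate-distortion problem for Nash equilibria, prove achievability for Gaussian sources, and leave general sources open. For finite alphabets and general costs, \citet{LT20} characterize the limiting distortions of $\varepsilon$-Nash equilibria and conjecture the same limit for exact equilibria. Our result concerns exact equilibria of the quadratic model over a noiseless link, and it does not address their conjecture in general.

Our construction builds on two known ideas. The first is that a sender can be disciplined by fixing how often each report is used. This underlies the quotas of \citet{JS07}, the dynamic equilibria of \citet*{RSV13}, and the rankings of \citet{CH07}, which are asymptotically fully revealing when there is no rate constraint. The second is permutation coding \citep*{BJW72}, in the version that permutes vectors rather than scalars \citep*{FBS04}. We show that such a code can be made an exact equilibrium while keeping the optimal tradeoff between rate and distortion.

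\subsection{Contributions}

\begin{enumerate}[(i)]
\item For every source satisfying Assumption~\ref{as:density}, we show that the equilibrium subspaces are exactly the self-consistent subspaces orthogonal to the bias (Lemma~\ref{lem:geo}).
\item We list all linear equilibria of i.i.d.\ sources in every dimension (Theorem~\ref{thm:main}). We also classify them for independent components with different laws (Theorem~\ref{thm:indep}) and for correlated Gaussian sources (Theorem~\ref{thm:gauss}).
\item We obtain the largest equilibrium rank and the complexity of deciding whether it is positive (Corollary~\ref{cor:rank}). Two statements of \citet{KGY23} about symmetric sources turn out to need correction (Remarks~\ref{rem:weak} and~\ref{rem:n-1}).
\item We prove that exact equilibria attain Shannon's distortion-rate function for every i.i.d.\ source with finite variance, whenever the entries of the bias vector take $o(n)$ distinct values (Theorem~\ref{thm:RD}). This gives the whole rate-distortion region for a common bias (Corollary~\ref{cor:region}).
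\end{enumerate}

\section{Geometric Properties of Nash Equilibria}

\subsection{A Geometric Condition for Linear Encoders}

The encoder's best response is the gradient of a convex potential. If it is also constant along the kernel of $A$, then the symmetry of second derivatives prevents the actions from moving in the directions of that kernel. This leads to the following criterion, which allows dependent components.

\begin{lem}\label{lem:geo}
Under Assumption~\ref{as:density}, $V$ is an equilibrium subspace if and only if $V$ is self-consistent and $V\perp\bb$. At every such equilibrium, $\U=P\M$ almost surely. The ``if'' part holds without Assumption~\ref{as:density}.
\end{lem}

The proof is in Appendix~\ref{app:geo}.

\subsection{Self-Consistent Subspaces for Independent Components}

Form a graph on $\{1,\dots,n\}$ by joining $i\neq j$ whenever $P_{ij}\ne0$, and call its connected components the \emph{blocks} of $V$. Since $P$ is block diagonal, $V$ is the direct sum of the subspaces $V_C$ of its vectors supported on a single block $C$. If $|C|\ge2$ and $i\in C$, then $P_{ii}=\sum_jP_{ij}^2>0$, so the $i$th coordinate does not vanish identically on $V_C$.

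\begin{lem}\label{lem:blocks}
Let $M_1,\dots,M_n$ be independent, with characteristic functions $\varphi_1,\dots,\varphi_n$. Then $V$ is self-consistent if and only if every block $C$ with $|C|\ge2$ satisfies at least one of the following conditions.
\begin{enumerate}[(a)]
\item The variables $M_i$, $i\in C$, are Gaussian with a common variance.
\item $V_C$ is spanned by one vector $\bv$, and for every $s\in\R$ the quantity
\begin{equation}\label{eq:rankone}
\frac{\varphi_i'(v_is)}{v_i}\prod_{j\in C\setminus\{i\}}\varphi_j(v_js)
\end{equation}
is the same for all $i\in C$.
\end{enumerate}
In case (b), $(\log\varphi_i)''(v_is)=(\log\varphi_j)''(v_js)$ for all $i,j\in C$ and all small $s$.
\end{lem}

The proof is in Appendix~\ref{app:blocks}. In particular, a block that contains a non-Gaussian component can carry at most one dimension.

\subsection{Equilibria on Group Orbits}

If all actions have the same inner product with $\bb$, the bias does not affect the encoder's choice among them. The difficulty is to make each action also the centroid of its bin. A transitive symmetry achieves both. In the next lemma the encoder may randomize privately.

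\begin{lem}\label{lem:orbit}
Let $G$ be a finite group of orthogonal matrices such that, for every $g\in G$, $g\bb=\bb$ and $g\M$ has the law of $\M$. Let $H$ be a subgroup, and put
\[
W=\{\by: h\by=\by\text{ for all }h\in H\},\qquad
\Delta(\by)=\E\Big[\min_{g\in G}\norm{\M-g\by}^2\Big].
\]
Then there is a Nash equilibrium with at most $|G|/|H|$ messages and $J^d=\min_{\by\in W}\Delta(\by)$. The same policies work for every bias vector fixed by $G$. The encoder randomizes only to break ties, and it can be taken deterministic if every hyperplane has probability zero.
\end{lem}

The proof is in Appendix~\ref{app:orbit}.

\section{Linear Nash Equilibria}\label{sec:linear}

I.i.d.\ sources fall into three classes. One of them is defined by the following property.

\begin{defn}
A centered law with characteristic function $\varphi$ is \emph{weakly symmetric} if $\varphi'(s)\overline{\varphi(s)}$ is real for every $s\in\R$.
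\end{defn}

Every symmetric law is weakly symmetric, since its characteristic function is real. We now state the main result, which is proved in Appendix~\ref{app:main}.

\begin{thm}\label{thm:main}
Let $M_1,\dots,M_n$ be i.i.d.\ with variance $\sigma^2$, let Assumption~\ref{as:density} hold, and let $\bb\in\R^n$ be arbitrary.
\begin{enumerate}[(i)]
\item If the source is Gaussian, the equilibrium subspaces are all the subspaces orthogonal to $\bb$.
\item If the source is weakly symmetric and not Gaussian, $V$ is an equilibrium subspace if and only if it is spanned by vectors in $\{-1,0,1\}^n$ that have pairwise disjoint supports and are orthogonal to $\bb$.
\item If the source is not weakly symmetric, $V$ is an equilibrium subspace if and only if it is spanned by vectors in $\{0,1\}^n$ that have pairwise disjoint supports and are orthogonal to $\bb$.
\end{enumerate}
In all cases $\U=P\M$ almost surely and $J^d=(n-\dim V)\sigma^2$.
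\end{thm}

\begin{cor}\label{cor:rank}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}[(i)]
\item The largest rank of a linear equilibrium is $\dim\bb^\perp$ for a Gaussian source. For any other source, it is the largest number of disjoint nonempty sets $S$ with $\sum_{i\in S}\epsilon_ib_i=0$. Here the signs $\epsilon_i=\pm1$ are free if the source is weakly symmetric, and all equal to $1$ otherwise.
\item For a common nonzero bias, the largest rank in the three cases of Theorem~\ref{thm:main} is $n-1$, $\lfloor n/2\rfloor$ and $0$, respectively.
\item For each fixed non-Gaussian law, it is NP-complete to decide, given $n$ and $\bb\in\mathbb Z^n$, whether an informative linear equilibrium exists.
\end{enumerate}
\end{cor}

This corollary is also proved in Appendix~\ref{app:main}. By part (i), a non-Gaussian source has no informative linear equilibrium when $\bb$ lies outside a finite union of hyperplanes.

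\begin{rem}\label{rem:weak}
For $n=2$, Theorem~\ref{thm:main} recovers the theorem of \citet{KGY23}, except that symmetry must be replaced by weak symmetry when $b_1=b_2\neq0$. Weak symmetry says that the argument of $\varphi$ is locally constant where $\varphi\ne0$. The two notions therefore agree if $\varphi$ has no zeros or is analytic, but they differ in general. Let $f_0(x)=c\,(\sin(x/4)/x)^4$ be normalized to be a density. Its characteristic function $\varphi_0$ is real, even and zero outside $(-1,1)$. Put
\[
f(x)=f_0(x)(1+\sin3x),\qquad\text{so that}\qquad
\varphi(s)=\varphi_0(s)+\frac{\varphi_0(s+3)-\varphi_0(s-3)}{2\ii}.
\]
Then $f$ is a density with mean zero and finite variance, and it is positive almost everywhere. The function $\varphi$ is real for $|s|\le1$, purely imaginary for $2\le|s|\le4$, and zero elsewhere. Thus $f$ is weakly symmetric, and revealing $M_1-M_2$ is an equilibrium when $b_1=b_2$. But $\varphi(3)=\ii/2$, so $f$ is not symmetric about its mean.
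\end{rem}

\begin{rem}\label{rem:n-1}
The last theorem in Section~3 of \citet{KGY23} asserts that a symmetric i.i.d.\ source has a linear equilibrium of rank $n-1$. The proof there takes a common bias and reveals all differences $M_i-M_{i+1}$. By Corollary~\ref{cor:rank}(ii), the assertion fails for every non-Gaussian source when $n\ge3$, and the correct rank is $\lfloor n/2\rfloor$. The reflection used in that proof permutes the differences instead of fixing each of them. For a direct check, take three components uniform on $[-1,1]$. Given the differences, the conditional mean of $\M$ is $\M-\frac12(\max_iM_i+\min_iM_i)\bs1$. Its coordinate sum is the median minus the midrange, which is not constant.
\end{rem}

\begin{rem}\label{rem:assumption}
Neither part of Assumption~\ref{as:density} can be dropped. If the components take only rational values, then $M_1+\sqrt2M_2$ determines $(M_1,M_2)$. Revealing it is an equilibrium when $\bb=\bs0$, although its row space is not listed in Theorem~\ref{thm:main}.

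For a density with disconnected support, let $n=2$, fix $b_1=b_2\neq0$, and let $M_i=TB_i+N_i$. Here $B_i$ is Bernoulli with parameter $0.45$, $N_i$ is uniform on $[-1,1]$, and all four variables are independent. This law has a nonzero third central moment, so it is not weakly symmetric. Let $Z=M_1-M_2$ and $T>4$. In the coordinates (difference, sum), the decoder's action is $(Z,2aT)$ if $|Z|\le2$ and $(Z,T)$ otherwise, where $a=0.45^2/(0.45^2+0.55^2)\approx0.401$. Assign one of these actions to each unused message. On its own segment of actions, each type prefers its own report. In these coordinates, a type with $B_1=B_2$ has squared loss at most $1.44T^2+O(T)$, against $2T^2+O(T)$ on another segment. A type with $B_1\ne B_2$ has loss $O(1)$, against at least $T^2-O(T)$. So for large $T$ this is an informative linear equilibrium.
\end{rem}

The components need not have the same law. Lemmas~\ref{lem:geo} and~\ref{lem:blocks} together give the following result.

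\begin{thm}\label{thm:indep}
Let $M_1,\dots,M_n$ be independent, and let Assumption~\ref{as:density} hold. Then $V$ is an equilibrium subspace if and only if $V\perp\bb$ and every block with at least two elements satisfies condition (a) or (b) of Lemma~\ref{lem:blocks}.
\end{thm}

If the characteristic functions have no zeros, condition \eqref{eq:rankone} says that $v_i^{-2}\log\varphi_i(v_is)$ does not depend on $i\in C$. For example, standardized gamma variables with shape parameters $\alpha_i$ satisfy it with $v_i=\sqrt{\alpha_i}$. So unequal weights do occur for non-Gaussian components with different laws.

For dependent components there is an obstruction that depends only on the covariance matrix, and for Gaussian sources it is the only one.

\begin{thm}\label{thm:gauss}
Under Assumption~\ref{as:density}, every equilibrium subspace is invariant under $\Sigma$ and orthogonal to $\bb$. For a Gaussian source the converse holds, and the largest rank is
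\[
n-\operatorname{rank}\,[\bb,\Sigma\bb,\dots,\Sigma^{n-1}\bb].
\]
Thus a Gaussian source has an informative linear equilibrium if and only if the pair $(\Sigma,\bb)$ is not controllable.
\end{thm}

The proof is in Appendix~\ref{app:gauss}. For $n=2$ the condition reads $b_1b_2(\Sigma_{22}-\Sigma_{11})+(b_1^2-b_2^2)\Sigma_{12}=0$, which \citet{KGY23} proved to be sufficient.

\section{Large Dimensions and the Rate-Distortion Region}\label{sec:RD}

Let $M_1,M_2,\dots$ be i.i.d.\ with variance $\sigma^2\in(0,\infty)$ and an otherwise arbitrary law. In this section the encoder may randomize privately, although our encoders do so only if the law has atoms. \citet{KGY23} pose the following problem for deterministic encoders.

\begin{prob}\label{prob}
Let $\bb=\beta\bs1$ with $\beta\in\R$ fixed. Call $(R,D_e,D_d)$ \emph{achievable} if there is a sequence of Nash equilibria of the $n$-dimensional games, with at most $2^{nR}$ messages, such that $\lim_nJ^e/n\le D_e$ and $\lim_nJ^d/n\le D_d$. Determine the achievable triples.
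\end{prob}

Their Gaussian solution rotates the whole bias into one coordinate and discards that coordinate. By Corollary~\ref{cor:rank}, no other source allows this. For a non-Gaussian source satisfying Assumption~\ref{as:density} and $\beta\neq0$, every linear equilibrium has $J^d/n\ge\sigma^2/2$. We use Lemma~\ref{lem:orbit} instead. The benchmark is Shannon's distortion-rate function
\[
D(R)=\inf\big\{\E(M_1-\hat M)^2: I(M_1;\hat M)\le R\big\},
\]
with information measured in bits. We use the source coding theorem in the following form.

\begin{lem}[\citealp{Gallager68}, Chapter~9; \citealp{Berger71}]\label{lem:shannon}
Every encoder with at most $2^{nR}$ messages and every decoder satisfy $J^d\ge nD(R)$. For all $R>0$ and $\varepsilon>0$, there are $k\geq1$ and points $\bs c_1,\dots,\bs c_K\in\R^k$, with $K\le2^{kR}$, such that
\[
\E\min_a\norm{[M_1,\dots,M_k]^T-\bs c_a}^2\le k(D(R)+\varepsilon).
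\]
\end{lem}

\begin{thm}\label{thm:RD}
For each $n$, let $\bb^{(n)}\in\R^n$ have $d_n$ distinct entries, of arbitrary magnitudes, and suppose that $d_n/n\to0$. For every $R\ge0$ there is a sequence of Nash equilibria, with bias $\bb^{(n)}$ and at most $2^{nR}$ messages, such that
\[
\lim_{n\to\infty}\frac{J^d}{n}=D(R).
\]
The decoders are deterministic. The encoders are deterministic if $M_1$ has no atoms, and otherwise they randomize only to break ties.
\end{thm}

The proof is in Appendix~\ref{app:RD}. We apply a good $k$-dimensional code to $N$ segments of the source and prescribe how often each codeword appears. This costs little when $N$ is large, and it turns the set of actions into one orbit of the group that permutes the segments. Lemma~\ref{lem:orbit} then moves the codewords to an exact equilibrium without increasing the rate or the distortion. Theorem~\ref{thm:RD}, Lemma~\ref{lem:shannon} and \eqref{eq:gap} immediately give the solution of Problem~\ref{prob}.

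\begin{cor}\label{cor:region}
For every i.i.d.\ source with finite variance and every $\beta\in\R$, the triple $(R,D_e,D_d)$ is achievable if and only if
\[
D_d\ge D(R)\qquad\text{and}\qquad D_e\ge D(R)+\beta^2 .
\]
If $M_1$ has no atoms, deterministic policies achieve the whole region.
\end{cor}

The policies do not depend on $\beta$, so the decoder does not need to know the value of the common bias.

\begin{rem}
For sources with atoms, random tie-breaking cannot be removed from Theorem~\ref{thm:RD}. Let the source be Bernoulli with a transcendental parameter $p$, and let $\bb=\beta\bs1$. For a nonempty proper subset $\mathcal B$ of $\{0,1\}^n$, the probability $\pi(p)$ of $\mathcal B$ is a nonconstant polynomial in $p$ with integer coefficients. Hence
\[
\E[\bs1^T\M\mid\M\in\mathcal B]-np=p(1-p)\,\pi'(p)/\pi(p)\neq0 .
\]
So a deterministic encoder with at least two bins has two centroids $\bu,\bu'$ with different coordinate sums. Averaging the encoder's optimality condition over each of these bins gives $2|\bb^T(\bu-\bu')|\le\norm{\bu-\bu'}^2$, which is the geometric condition of \citet{KGY23}. For each $n$ there are finitely many possible centroids, so this fails for all large $|\beta|$. Thus, if $\beta=\beta_n$ grows fast enough, no equilibrium with a deterministic encoder is informative.
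\end{rem}

\begin{rem}\label{rem:approx}
For a completely arbitrary bias vector we obtain only an approximate equilibrium. Take an optimal codebook with $\lfloor2^{nR}\rfloor$ points and project it onto $\bb^\perp$. Nearest-neighbor encoding is then an exact best response. The projection raises the total distortion by at most $\sigma^2$, and no decoder can do better than the optimal codebook. So the decoder can gain at most $\sigma^2/n$ per component by deviating.
\end{rem}

\section{Conclusion}

We have classified the linear equilibria of quadratic cheap talk for independent components and for Gaussian sources, in every dimension and for every bias vector. For non-Gaussian i.i.d.\ sources they are governed by the subset sums of the bias. We have also shown that, under a common bias, exact nonlinear equilibria attain Shannon's distortion-rate function for every i.i.d.\ source with finite variance. Two questions remain open. We do not know whether exact equilibria attain $D(R)$ for non-Gaussian sources when the number of distinct biases is of order $n$. We also do not know whether deterministic encoders suffice for sources with atoms when $\beta$ is fixed.

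\begin{appendices}

\section{Proof of Lemma~\ref{lem:geo}}\label{app:geo}

Suppose that $V$ is self-consistent and $V\perp\bb$. Let $A$ have row space $V$, and put $\gamma^d(z)=A^+z$, where $A^+$ is the pseudoinverse. Then $\U=P\M=\E[\M\mid A\M]$, so the decoder is best responding. The range of $\gamma^d$ is $V$, and the point of $V$ nearest to $\bm-\bb$ is $P(\bm-\bb)=P\bm$. So the encoder is best responding as well.

Conversely, consider an equilibrium with encoder $A$. Let $\mathcal U$ be the range of $\gamma^d$, and put $\bu(\bm)=\gamma^d(A\bm)$. For any fixed message $z$, the encoder could switch to $z$ wherever this is strictly better. Hence $\norm{\bm-\bb-\bu(\bm)}\le\norm{\bm-\bb-\gamma^d(z)}$ almost surely. Apply this to a countable dense subset of $\mathcal U$ and use Assumption~\ref{as:density}. It follows that $\bu(\bm)$ is a nearest point of $\mathcal U$ to $\bm-\bb$ for Lebesgue almost every $\bm\in\Omega$. Define
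\[
F(\bm)=\sup_{\by\in\mathcal U}\Big\{\by^T(\bm-\bb)-\tfrac12\norm{\by}^2\Big\}
=\tfrac12\norm{\bm-\bb}^2-\tfrac12\operatorname{dist}(\bm-\bb,\mathcal U)^2 .
\]
This function is finite and convex, so it is locally Lipschitz and differentiable almost everywhere. A point that attains the supremum is a subgradient. Therefore $\nabla F=\bu$ almost everywhere on $\Omega$.

Fix $\bw\in V^\perp=\ker A$. Since $\bu(\bm+s\bw)=\bu(\bm)$ for all $s$, the distributional derivative $\partial_{\bw}\bu$ vanishes on $\Omega$. Distributional derivatives commute, so on $\Omega$
\[
\nabla(\bw^T\bu)=\nabla\partial_{\bw}F=\partial_{\bw}\nabla F=\partial_{\bw}\bu=\bs0 .
\]
As $\Omega$ is connected, $\bw^T\U$ is almost surely constant. The decoder's optimality gives $\U=\E[\M\mid P\M]$, so this constant is $\bw^T\E[\M]=0$. Letting $\bw$ run through a basis of $V^\perp$ shows that $\U\in V$ almost surely. Hence
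\[
\U=P\U=\E[P\M\mid P\M]=P\M ,
\]
and $V$ is self-consistent.

It follows that $\mathcal U$ contains a dense subset of $P\Omega$, which is open in $V$. Choose $\bm\in\Omega$ such that $\bu(\bm)=P\bm$ and this point is nearest to $\bm-\bb$ in $\mathcal U$. Then $P\bm$ minimizes $\norm{\bm-\bb-\by}$ over $\by\in P\Omega$. The first-order condition is $P\bm=P(\bm-\bb)$, that is, $V\perp\bb$. \qed

\section{Proof of Lemma~\ref{lem:blocks}}\label{app:blocks}

The subvectors of $\M$ indexed by different blocks are independent, and $P$ is block diagonal. Thus $V$ is self-consistent if and only if each $V_C$ is self-consistent for the corresponding subvector. For a block with one element this is automatic. We may therefore assume that $\{1,\dots,n\}$ is a single block and $n\ge2$.

Let $\Phi(\bt)=\prod_j\varphi_j(t_j)$ be the characteristic function of $\M$. Self-consistency means that $\E[\bw^T\M\mid P\M]=0$ for every $\bw\in V^\perp$. By uniqueness of Fourier transforms of finite signed measures, this holds if and only if $\E[\bw^T\M\,e^{\ii\bt^T\M}]=0$ for all $\bt\in V$ and $\bw\in V^\perp$. So self-consistency is equivalent to
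\begin{equation}\label{eq:fourier}
\nabla\Phi(\bt)\in V+\ii V\qquad\text{for all }\bt\in V .
\end{equation}
If $V$ is spanned by $\bv$, then all $v_i$ are nonzero and \eqref{eq:fourier} is exactly condition (b). Under condition (a), $P\M$ and $(I-P)\M$ are independent, so $V$ is self-consistent. This proves sufficiency, and it proves necessity when $\dim V=1$.

Now suppose that $V$ is self-consistent. Near zero, $\ell_i=\log\varphi_i$ is well defined and twice continuously differentiable, with $\ell_i(0)=\ell_i'(0)=0$. Dividing \eqref{eq:fourier} by $\Phi(\bt)$ gives
\[
[\ell_1'(t_1),\dots,\ell_n'(t_n)]^T\in V+\ii V
\]
for all small $\bt\in V$. Differentiate this relation in the directions of $V$. The matrix $\Lambda=\operatorname{diag}(\ell_1''(t_1),\dots,\ell_n''(t_n))$ then maps $V$ into $V+\ii V$, so $\Lambda P=P\Lambda P$. Taking transposes gives $P\Lambda=P\Lambda P$. Thus $\Lambda$ commutes with $P$, which says that $(\ell_i''(t_i)-\ell_j''(t_j))P_{ij}=0$ for all $i,j$. The graph is connected, and therefore
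\begin{equation}\label{eq:second}
\ell_i''(t_i)=\ell_j''(t_j)\qquad\text{for all }i,j\text{ and all small }\bt\in V .
\end{equation}
When $\dim V=1$, this is the last assertion of the lemma.

Let $\dim V\ge2$. Two of the coordinate functionals, say $t_1$ and $t_2$, are linearly independent on $V$. Choose $\bv\in V$ with $v_1=1$ and $v_2=0$. Taking $\bt=s\bv$ in \eqref{eq:second} shows that $\ell_1''$ is constant near zero, with value $-\Sigma_{11}$. No coordinate vanishes identically on $V$, so \eqref{eq:second} now shows that every $\ell_i''$ equals $-\Sigma_{11}$ near zero. Hence $\varphi_i(s)=e^{-\Sigma_{11}s^2/2}$ for small $s$. Each $M_i$ then has all the moments of a centered Gaussian law with variance $\Sigma_{11}$, and these moments determine the law. This is condition (a). \qed

\section{Proof of Lemma~\ref{lem:orbit}}\label{app:orbit}

By Minkowski's inequality, $\sqrt\Delta$ is $1$-Lipschitz and $\sqrt{\Delta(\by)}\ge\norm{\by}-(\E\norm{\M}^2)^{1/2}$. So $\Delta$ attains its minimum over $W$ at some point $\by^*$. The orbit $\mathcal O=G\by^*$ has at most $|G|/|H|$ elements. Use $\mathcal O$ as the message set, and let the decoder's action be the message itself. The encoder sends a point $\Y$ chosen uniformly among the points of $\mathcal O$ nearest to $\M$. Then $J^d=\Delta(\by^*)$.

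For $\bu\in\mathcal O$ we have $\bb^T\bu=\bb^T\by^*$, because $G$ is orthogonal and fixes $\bb$. Therefore
\[
\norm{\bm-\bu-\bb}^2=\norm{\bm-\bu}^2+2\bb^T\by^*-2\bb^T\bm+\norm{\bb}^2 .
\]
Only the first term depends on $\bu$, so the encoder is best responding at every $\bm$.

For each $g\in G$, the pair $(g\M,g\Y)$ has the law of $(\M,\Y)$. Hence $\Y$ is uniform on $\mathcal O$, and the centroids $\bs c(\bu)=\E[\M\mid\Y=\bu]$ satisfy $\bs c(g\bu)=g\bs c(\bu)$. Put $\by'=\bs c(\by^*)$. Since $H$ fixes $\by^*$, it fixes $\by'$, so $\by'\in W$. Moreover, $\bs c(\Y)\in G\by'$ and $\norm{\bs c(\Y)-\Y}=\norm{\by'-\by^*}$. The orthogonality property of conditional expectation gives
\[
\Delta(\by')\le\E\norm{\M-\bs c(\Y)}^2=\Delta(\by^*)-\norm{\by'-\by^*}^2 .
\]
Minimality forces $\by'=\by^*$. Thus $\bs c(\bu)=\bu$ for all $\bu\in\mathcal O$, and the decoder is best responding.

The construction does not involve $\bb$. Ties occur only on finitely many hyperplanes. If these have probability zero, breaking ties in a fixed order leaves the law of $(\M,\Y)$ unchanged. \qed

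\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:rank}}\label{app:main}

By Lemma~\ref{lem:geo}, it suffices to find the self-consistent subspaces and impose $V\perp\bb$. The same lemma gives $\U=P\M$, and hence $J^d=\sigma^2\operatorname{tr}(I-P)$. For a Gaussian source, every block satisfies condition (a) of Lemma~\ref{lem:blocks}. This proves part (i) of the theorem.

Let the source be non-Gaussian, with characteristic function $\varphi$, and let $V$ be self-consistent. For a block $\{i\}$, the space $V_C$ is zero or is spanned by the $i$th unit vector. Every larger block satisfies condition (b) with some vector $\bv$. Suppose that $|v_i|<|v_j|$ for two indices in this block. Put $\lambda=v_i/v_j$ and $\ell=\log\varphi$. The last assertion of Lemma~\ref{lem:blocks} gives $\ell''(s)=\ell''(\lambda s)$ for small $s$. Iterating and using continuity,
\[
\ell''(s)=\lim_{r\to\infty}\ell''(\lambda^rs)=-\sigma^2 .
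\]
As in Appendix~\ref{app:blocks}, the source is then Gaussian, a contradiction. So after scaling, $v_i=\pm1$ for all $i\in C$.

Conversely, if $V$ is spanned by nonzero vectors in $\{-1,0,1\}^n$ with disjoint supports, its blocks are these supports and the remaining singletons. It remains to decide which sign patterns on a block satisfy \eqref{eq:rankone}. Indices with the same sign give the same value there, so a constant sign is always allowed. Suppose that there are $p\ge1$ positive and $q\ge1$ negative entries. We have $\varphi(-s)=\overline{\varphi(s)}$ and $\varphi'(-s)=-\overline{\varphi'(s)}$. Equality of the two values in \eqref{eq:rankone} therefore reads
\[
\varphi(s)^{p-1}\,\overline{\varphi(s)}^{\,q-1}\Big(\varphi'(s)\overline{\varphi(s)}-\overline{\varphi'(s)}\varphi(s)\Big)=0\qquad\text{for all }s\in\R .
\]
The last factor vanishes wherever $\varphi$ does. So this holds if and only if the last factor vanishes everywhere, which is weak symmetry. Parts (ii) and (iii) of the theorem follow.

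Part (i) of the corollary restates the theorem. For part (ii), no nonzero vector in $\{0,1\}^n$ is orthogonal to $\bs1$. A nonzero vector in $\{-1,0,1\}^n$ orthogonal to $\bs1$ has at least two nonzero entries, and $\lfloor n/2\rfloor$ disjoint differences attain the resulting bound.

For part (iii), an informative linear equilibrium exists if and only if one nonzero vector of the permitted kind is orthogonal to $\bb$. The problem is therefore in NP. Suppose that the source is not weakly symmetric, and take $\bb=[a_1,\dots,a_{n-1},-T]^T$ with positive integers $a_i$ and $T$. The question is then whether some subset of the $a_i$ sums to $T$, which is NP-complete \citep{GJ79}. Suppose that the source is weakly symmetric, and take $\bb$ with positive entries. The question is then whether two disjoint nonempty sets of entries have equal sums, which is NP-complete \citep{WY92}. \qed

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

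Self-consistency gives $(I-P)\Sigma P=\E[(\M-P\M)(P\M)^T]=0$, so $\Sigma V\subseteq V$. Together with Lemma~\ref{lem:geo}, this proves the first assertion. If $\M$ is Gaussian and $\Sigma V\subseteq V$, then $P\M$ and $(I-P)\M$ are uncorrelated and hence independent. So $V$ is self-consistent, and the converse follows from Lemma~\ref{lem:geo}.

Let $\mathcal K$ be the span of $\bb,\Sigma\bb,\dots,\Sigma^{n-1}\bb$. Since $\Sigma$ is symmetric, every invariant subspace orthogonal to $\bb$ lies in $\mathcal K^\perp$. By the Cayley--Hamilton theorem, $\mathcal K$ is invariant, and so is $\mathcal K^\perp$. Thus $\mathcal K^\perp$ is the largest equilibrium subspace. \qed

\section{Proof of Theorem~\ref{thm:RD}}\label{app:RD}

For $R=0$, use one message and the action $\bs0$, and note that $D(0)=\sigma^2$. Let $R>0$ and $\varepsilon>0$.

\emph{Step 1: an orbit with small distortion.} Take $k$ and $\bs c_1,\dots,\bs c_K$ from Lemma~\ref{lem:shannon}, and let $\delta=\max_{a,a'}\norm{\bs c_a-\bs c_{a'}}$. Let $L=Nk$, and split a source vector $\M\in\R^L$ into $N$ independent segments of length $k$. Replace each segment by its nearest codeword, breaking ties in a fixed order, and call the result $\bs Q\in\R^L$. Then
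\[
\E\norm{\M-\bs Q}^2\le L(D(R)+\varepsilon).
\]
Let $\hat N_a$ be the number of segments assigned to $\bs c_a$. It is binomial with parameters $N$ and some $p_a$. Choose nonnegative integers $N_a$ with $\sum_aN_a=N$ and $|N_a-Np_a|\le1$. Let $\by\in\R^L$ consist of $N_1$ copies of $\bs c_1$, followed by $N_2$ copies of $\bs c_2$, and so on.

Let $G$ be the group of all permutations of the $N$ segments. We can turn $\bs Q$ into a point of $G\by$ by changing $T=\frac12\sum_a|\hat N_a-N_a|$ of its segments. Hence $\min_g\norm{\M-g\by}\le\norm{\M-\bs Q}+\delta\sqrt T$. Also,
\[
\E[T]\le\frac12\sum_{a=1}^K\big(\sqrt{Np_a}+1\big)\le\frac{\sqrt{KN}+K}{2}.
\]
Minkowski's inequality now gives
\[
\sqrt{\frac{\Delta(\by)}{L}}\le\sqrt{D(R)+\varepsilon}+\delta\sqrt{\frac{\sqrt{KN}+K}{2Nk}} .
\]
Fix $N$ so large that $\Delta(\by)\le L(D(R)+2\varepsilon)$.

\emph{Step 2: an exact equilibrium in dimension $L$.} The group $G$ preserves the law of $\M$ and fixes $\beta\bs1$ for every $\beta$. Let $H$ be the subgroup that permutes the first $N_1$ segments among themselves, the next $N_2$ among themselves, and so on. Then $H$ fixes $\by$, and
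\[
\frac{|G|}{|H|}=\frac{N!}{N_1!\cdots N_K!}\le K^N\le2^{LR}.
\]
Lemma~\ref{lem:orbit} gives one pair of policies, with at most $2^{LR}$ messages and $J^d\le L(D(R)+2\varepsilon)$, that is a Nash equilibrium for every common bias. If $M_1$ has no atoms, every hyperplane has probability zero by Fubini's theorem. In that case the encoder can be taken deterministic.

\emph{Step 3: dimension $n$.} Sort the $n$ coordinates into $d_n$ classes according to their bias. Cut each class into groups of size $L$, leaving fewer than $L$ coordinates over in each class. Play the equilibrium of Step~2 separately in every group, and let the decoder take the action $0$ on the leftover coordinates. The message is the tuple of the group messages, so there are at most $2^{nR}$ messages. If a larger message set is prescribed, assign an existing action to each unused message.

The groups are independent, so the decoder's action is the conditional mean. The set of actions is a product over the groups and the cost is additive, so the encoder is best responding too. This is a Nash equilibrium, and
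\[
\frac{J^d}{n}\le D(R)+2\varepsilon+\frac{d_nL\sigma^2}{n}.
\]

Let $D_n$ be the infimum of $J^d/n$ over the equilibria with at most $2^{nR}$ messages and with policies of the kind stated in the theorem. Since $L$ does not depend on $n$ and $d_n/n\to0$, we have $\limsup_nD_n\le D(R)+2\varepsilon$ for every $\varepsilon>0$. Lemma~\ref{lem:shannon} gives $D_n\ge D(R)$, so $D_n\to D(R)$. Choosing for each $n$ such an equilibrium with $J^d/n\le D_n+1/n$ completes the proof. \qed

\end{appendices}

\end{document}
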